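\documentclass[10pt,twoside]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\head}[1]{\medskip\textsl{#1}}

\begin{document}

\centerline{\Large\bf The exact threshold for synchronization at all delays}
\centerline{\Large\bf in discrete-time complex networks}

\vspace{0.5cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract}

{\small We give a necessary and sufficient condition for a network of maps to synchronize for all values of several coupling delays, with an error bound independent of the delays. The attractor may be periodic, quasi-periodic or chaotic, and the graph may be directed. The threshold is set by a growth rate in which no delay appears. For periodic and hyperbolic attractors we prove that above the threshold some finite delay vector destabilizes a periodic orbit, and that the growth rate is a supremum of explicit spectral radii. Two examples are worked by hand.}

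\vskip 5pt
\noindent{\sl PACS:} 05.45.Xt, 05.45.Ra, 02.30.Ks

\noindent{\sl Keywords:} Coupled maps, delay-independent synchronization, joint spectral radius

\bigbreak\noindent{\bf 1. Introduction}
\medskip

Signals need time to travel along the links of a network, and the travel times are seldom known precisely. One would therefore like to know which coupling strengths give synchronization whatever the delays are. Sun, Li and Fan [1] considered the model
$$
x_i(k+1)=f(x_i(k))+\varepsilon\sum_{j=1}^Nc_{ij}A\,g\big(x_{j1}(k-\tau_1),\dots,x_{jn}(k-\tau_n)\big),\eqno(1)
$$
with $g$ linear or nonlinear, and found a linear matrix inequality (LMI) that is sufficient [1, Theorems 2 and 4]. Related sufficient conditions appear in [2--4].

Exact stability criteria are known for equilibria [5,6], and for periodic orbits of differential equations with one long delay [7,8]. Flunkert {\sl et al.} [9] found that for one long delay the stability region of such states is a disc, and argued from embedded periodic orbits that chaotic attractors behave alike. The chaotic case has been solved for Bernoulli maps, whose Jacobian is constant [10]. For difference equations with arbitrarily switched coefficients there is a criterion of joint spectral radius type [11]. We know of no exact criterion for a general chaotic attractor, or for a periodic orbit of (1) with several delays.

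Here we obtain such a criterion for the larger class
$$
x_i(k+1)=f(x_i(k))+\sum_{j=1}^Nc_{ij}\Big[h(x_j(k))+\varepsilon A\,g\big(\overline{x_j(k-\tau)}\big)\Big]+\xi_i(k),
\qquad \overline{x(k-\tau)}=\sum_{l=1}^\nu\Pi_lx(k-\tau_l).\eqno(2)
$$
The maps $f,g,h:\R^n\to\R^n$ are $C^1$, $A$ is an $n\times n$ matrix, $\varepsilon>0$, and the $\xi_i$ are disturbances. The $\Pi_l$ project onto disjoint groups of coordinates and sum to $I$, and the $\tau_l$ are positive integers. The real matrix $C=(c_{ij})$ has zero row sums and eigenvalues $\lambda_1=0,\lambda_2,\dots,\lambda_N$. Network (1) is the case $h=0$, $\xi=0$, $\nu=n$. The undelayed term $h$ is what allows chaos to synchronize at all delays.

Throughout, $\cA=f(\cA)$ is a compact, asymptotically stable set. It is a union of disjoint compact sets $\cA_j$, $j\in\Z/p$, with $f(\cA_j)=\cA_{j+1}$. We assume that for each $\delta>0$, any points of $\cA_i$ and $\cA_j$ are joined by $\delta$-chains in $\cA$ of every sufficiently large length congruent to $j-i$ modulo $p$. Every chain transitive attractor has this form, the $\cA_j$ being its connected components [12,13]. Orbits in $\cA$ are indexed by $\Z$. Theorems 3 and 4 need one more condition.

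\medskip
(S) There are an irreducible two-sided subshift of finite type $(\Sigma,\sigma)$, with period $p$ and cyclic classes $\Sigma_j$, and a continuous map $\chi$ with $f\chi=\chi\sigma$ and $\chi(\Sigma_j)=\cA_j$. The functions $Df(\chi\omega)$, $Dh(\chi\omega)$ and $Dg(\sum_l\Pi_l\chi\omega^l)$ are H\"older continuous in the symbol sequences.

\medskip
Condition (S) holds for periodic orbits. It also holds for transitive hyperbolic attractors when the derivatives are H\"older continuous [14].

We use two published results. The first is the Berger--Wang formula for compact operators [15,16]. The second combines [17] with the extension [18] of Kalinin's periodic approximation theorem.

\head{Lemma 1:} Let $\cS$ be a precompact set of compact operators on a Banach space. Suppose that for every $k$, each product of $k$ elements of $\cS$ has spectral radius at most $c^k$. Then for each $c'>c$ there is $K$ such that these products have norm at most $Kc'^{\,k}$.

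\head{Lemma 2:} Let $J$ be a H\"older matrix function on $\Sigma$. If $\lim_k\max_\omega|J(\sigma^{k-1}\omega)\cdots J(\omega)|^{1/k}>1$, then the product of $J$ around some periodic orbit has spectral radius greater than 1.

\head{Definition 1:} Network (2) is {\sl robustly synchronized to $\cA$ for all delays} if there are $\delta,K>0$, independent of $\tau$, with the following property. If $|\xi_i(k)|\le\delta$ and all $x_i$ lie within $\delta$ of one orbit in $\cA$ for $-\tau_{\max}\le k\le0$, then
$$
|x_i(k)-x_1(k)|\le Ke_*\qquad(k\ge0).
$$
Here $e_*$ is the supremum of the initial differences $|x_i(k)-x_1(k)|$ and of the mismatches $|\xi_i(k)-\xi_1(k)|$.

\medskip
In Section 2, Theorem 1 characterizes this property, and Theorem 2 makes the answer explicit for network (1). Theorem 3, the main step, shows that under (S) the threshold is sharp even without disturbances or uniformity in $\tau$. Theorem 4 expresses it through periodic orbits. Section 3 contains the examples.

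\bigbreak\noindent{\bf 2. Synchronization theorems}
\medskip

Fix $i\ge2$ and put $J=Df+\lambda_iDh$, $B=A\,Dg$ and $w=\varepsilon\lambda_i$. The variational equation of this mode along a sequence $s$ is
$$
\eta(k+1)=J(s(k))\eta(k)+wB\big(\overline{s(k-\tau)}\big)\,\overline{\eta(k-\tau)}.\eqno(3)
$$
We describe its solutions by paths. An {\sl ordinary step} leads from time $k$ to $k+1$ and has weight $J(s(k))$. A {\sl delay step of kind $l$} leads from $k-\tau_l$ to $k+1$ and has weight $wB(\overline{s(k-\tau)})\Pi_l$. The weight of a path is the ordered product of the weights of its steps. The Green function $\Gamma^\tau(k,k')$ of (3) is the sum of the weights of all paths from $k'$ to $k$. A path with $t$ steps, of which $\mu_l$ are delay steps of kind $l$, has {\sl type} $(t,\mu)$ and duration $t+\tau\cdot\mu$.

Next we give each delay its own coordinate, as in the space--time picture of [19] and the multi-index expansions of [11]. A {\sl site} is a point $a=(t,m)\in\Z\times\Z^\nu$. It lies in {\sl row} $m$ and at {\sl level} $[m]=\sum_lm_l$. We write $\|\cdot\|$ for the $\ell^1$ norm of a site or row, and $e_l$ for the unit vectors of $\Z^\nu$. A {\sl field} with {\sl offset} $r\in\{0,\dots,p-1\}^\nu$ is any family $\bs=(s^m)_{m\in\Z^\nu}$ of orbits with $s^m(t)\in\cA_{t+r\cdot m}$. Different rows are otherwise unrelated. A field defines the operators
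$$
(Uu)(t+1,m)=J(s^m(t))u(t,m),\qquad
(Vu)(t+1,m)=B\Big(\sum_l\Pi_ls^{m-e_l}(t)\Big)\sum_l\Pi_lu(t,m-e_l).
$$
Thus $U$ and $wV$ make the two sorts of steps on the lattice, and a path of type $v$ leads from $a$ to $a+v$. If $s^m(t)=s(t+\tau\cdot m)$, the map $\pi(t,m)=t+\tau\cdot m$ sends lattice paths to paths in time with the same weights. For an operator with matrix entries $X(a,b)$, let $\|X\|=\sup_a\sum_b|X(a,b)|$, and let $\|X\|_2$ be its norm on $\ell^2$. The spectral radius is denoted by $\rho$.

\head{Definition 2:} Let $\beta=\lim_k\max_{x\in\cA}|J(f^{k-1}x)\cdots J(x)|^{1/k}$. If $\beta<1$, put $G=\sum_{k\ge0}U^k$, $T_\bs=VG$, and
$$
\gamma=\lim_{M\to\infty}\sup_\bs\|T_\bs^M\|^{1/M}=\inf_M\sup_\bs\|T_\bs^M\|^{1/M},\eqno(4)
$$
the supremum being over all fields of all offsets. We write $\beta_i,\gamma_i$ to indicate the mode. These numbers depend neither on $\tau$ nor on $\varepsilon$.

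\medskip
If $\beta<1$, there are $H\ge1$ and $\theta\in(0,1)$ such that products of $k$ consecutive matrices $J$ along orbits have norm at most $H\theta^k$, and $|T_\bs(a,b)|\le H\theta^{\|a-b\|}$. We enlarge $H$ and $\theta$ when needed. Put $\theta_1=\sqrt\theta$, $\Theta_\kappa=\sum_a\theta_1^{\kappa\|a\|}$ and $H_1=H\Theta_1$. Summing over the intermediate sites gives
$$
|T_\bs^M(a,b)|\le H_1^M\theta_1^{\|a-b\|}.\eqno(5)
$$
Each entry is also at most $\|T_\bs^M\|_2$. A weighted geometric mean of the two bounds gives
$$
\|T_\bs^M\|\le\Theta_\kappa H_1^{\kappa M}\|T_\bs^M\|_2^{1-\kappa}\qquad(0<\kappa<1),\eqno(6)
$$
so $\gamma$ is at most the corresponding growth rate on $\ell^2$.

The next lemma supplies delays that keep different rows apart and are only polynomially large.

\head{Lemma 3:} Let $r$ be an offset, $\ell\ge1$, $\Lambda=40\ell$, and let $d\ge20\nu p\ell$ be a multiple of $p$. Put $\tau_l=r_l+d(\Lambda^\nu+\Lambda^{l-1})$.

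(a) If $0\ne y\in\Z^\nu$ and $\max_l|y_l|\le10\ell$, then $d/2\le|\tau\cdot y|\le d\Lambda^\nu(|[y]|+\frac12)+d/2$.

(b) Let $s$ lie in $\cA$, and let products of $k$ consecutive matrices $J$ along $s$ have norm at most $H\theta^k$. Let $\mu\ge0$ and $[\mu]\le t\le\ell$. Consider the paths from a given time that have duration $t+\tau\cdot\mu$ but are not of type $(t,\mu)$. The norms of their weights sum to at most $K^\ell\theta^{d/4}$, where $K$ does not depend on $\ell$, $d$ or $s$.

\textsl{Proof:} (a) We have $|r\cdot y|\le d/2$ and $|\sum_ly_l\Lambda^{l-1}|\le\Lambda^\nu/2$. The last sum is nonzero, because its digits are at most $\Lambda/4$ in modulus. Hence the integer $[y]\Lambda^\nu+\sum_ly_l\Lambda^{l-1}$ is nonzero, and both bounds follow.

(b) Let such a path have type $(t',\mu')$. Since $\tau_{\max}\le2\tau_{\min}$, we have $[\mu']\le3\ell$. By (a), $|t'-t|=|\tau\cdot(\mu-\mu')|\ge d/2>\ell$, so $t'\ge d/2$. The path is determined by the kinds of its delay steps and the lengths of at most $3\ell+1$ strings of ordinary steps. Its weight has norm at most $K^\ell\theta^{t'}\le K^\ell\theta^{d/4}\theta^{t'/2}$. Summing over kinds and lengths only enlarges $K$. This proves the lemma.

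\head{Theorem 1:} Network (2) is robustly synchronized to $\cA$ for all delays if and only if
$$
\beta_i<1\quad\hbox{and}\quad\varepsilon|\lambda_i|\gamma_i<1,\qquad i=2,\dots,N.\eqno(7)
$$
In that case the solutions in Definition 1 with $\xi=0$ satisfy $x_i-x_1\to0$ exponentially and ${\rm dist}(x_i,\cA)\to0$.

\textsl{Proof: Sufficiency.} Call $y:\Z\to\R^n$ a $\delta_1$-orbit if ${\rm dist}(y(k),\cA_k)\le\delta_1$ and $|y(k+1)-f(y(k))|\le\delta_1$ for all $k$. As $\delta_1\to0$, segments of $y$ of any fixed length become uniformly close to segments of orbits in $\cA$. In particular, for small $\delta_1$ the products of $J$ along $y$ decay at a uniform exponential rate.

Choose $M$ with $|w|^M\sup_\bs\|T_\bs^M\|\le1/2$, and form $G$ and $T$ from the rows $y(t+\tau\cdot m)$. Estimate (5) holds for this $T$, so the terms of $\sum_b|T^M(a,b)|$ with $\|a-b\|>R$ have a uniformly small sum when $R$ is large. The other terms involve finitely many row segments of bounded length. These are close to the segments of a field with offset $\tau\bmod p$. Thus $|w|^M\|T^M\|\le3/4$ once $\delta_1$ is small, independently of $\tau$. Lifting paths to the lattice gives
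$$
\sum_{k'}|\Gamma^\tau(k,k')|\le\|G\|\sum_{j\ge0}|w|^j\|T^j\|\le K_1\eqno(8)
$$
for all $\tau$ and all $\delta_1$-orbits.

Now let $y=x_1$ and $e=(x_i-x_1)_{i\ge2}$. Before the initial interval, put $e=0$ and continue $y$ by the orbit in Definition 1. The matrix $\hat C=(c_{ij}-c_{1j})_{i,j\ge2}$ has eigenvalues $\lambda_2,\dots,\lambda_N$, and
$$
e(k+1)=\big[I\otimes Df(y(k))+\hat C\otimes Dh(y(k))\big]e(k)+\varepsilon\big[\hat C\otimes A\,Dg(\overline{y(k-\tau)})\big]\overline{e(k-\tau)}+F(k).\eqno(9)
$$
While $y$ stays near $\cA$, we have $|F(k)|\le K_2e_*+o(1)\sup_{j\le k}|e(j)|$. Here $o(1)\to0$ with the supremum, uniformly in $\tau$. Bring $\hat C$ to triangular form. The diagonal blocks of (9) are then equations (3), so (8) and back substitution give
$$
\sup_{j\le k+1}|e(j)|\le K_3\sup_{j\le k}|F(j)|,
$$
provided $y$ is a $\delta_1$-orbit up to time $k$, after a shift of the labels $\cA_j$.

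Suppose $|e|\le2K_2K_3e_*$ up to time $k$. Then the jumps of $y$ are $O(\delta)$. Since $\cA$ is asymptotically stable, $y$ is a $\delta_1$-orbit up to time $k$ if $\delta$ is small. The $o(1)$ term can be absorbed, and the same bound holds at time $k+1$. Induction gives the estimate in Definition 1.

Let $\xi=0$. The sequence $\exp(\kappa k)e(k)$ satisfies (9) with coefficients changed by $O(\kappa\tau_{\max})$. This change is absorbed in the same way when $\kappa\tau_{\max}$ is small, so $e$ decays exponentially. The jumps of $y$ then tend to zero. Its limit set is an invariant set near $\cA$, and hence lies in $\cA$.

\textsl{Necessity.} Let $y$ be a $\delta/2$-chain in $\cA$ which is an orbit for $k\le0$. The common disturbance $\xi_i(k)=y(k+1)-f(y(k))$ makes $x_i=y$ a solution. Add small disturbances at nodes $2,\dots,N$, and differentiate with respect to their size. Then the linear system (9) along $y$, with zero initial data, has bounded gain from $F$ to $e$ in the supremum norm. Restricting it to an eigenvector of $\hat C$ gives
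$$
\sum_{k'\ge1}|\Gamma^\tau(k,k')|\le K_4,\eqno(10)
$$
with $K_4$ independent of $\tau$, $y$ and $k$.

We use twice the following argument of Datko type. If an operator $X$ satisfies $\sum_{j\ge0}\sum_b|X^j(a,b)|\le K$ for all $a$, then
$$
(M+1)\sum_b|X^M(a,b)|\le\sum_{j=0}^M\sum_c|X^j(a,c)|\sum_b|X^{M-j}(c,b)|\le K^2.\eqno(11)
$$
First let $y$ be an orbit and $\tau_{\min}>k$. Only ordinary steps then contribute to (10), and (11) with $X=U$ gives $\beta<1$.

Next fix a field $\bs$, a site $a=(t_a,m_a)$ and an integer $\ell$, and take $\tau$ from Lemma 3. On the sites $(t,m)$ with $|t-t_a|\le\ell$ and $\max_l|(m-m_a)_l|\le\ell+1$, prescribe $y(k_0+\pi(t,m))=s^m(t)$, where $k_0$ is a large multiple of $p$. By Lemma 3(a), different rows occupy time windows at least $d/2-2\ell$ apart. For large $d$ we can join the windows by chains so fine that (10) and Lemma 3(b) both apply.

Let $\Gamma_\bs=\sum_jw^jGT_\bs^j$ be the sum of the weights of lattice paths. The sites $b$ from which $a$ is reached in at most $\ell$ steps have distinct images $\pi b$. For each of them, $\Gamma^\tau(k_0+\pi a,k_0+\pi b)$ differs from $\Gamma_\bs(a,b)$ by at most $K^\ell\theta^{d/4}$. Letting $d\to\infty$ and then $\ell\to\infty$ in (10) gives $\|\Gamma_\bs\|\le K_4$.

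For each pair $(a,b)$, only one $j$ contributes to $\Gamma_\bs(a,b)$, namely the difference of the levels. Since $T_\bs^{j+1}=VGT_\bs^j$, (11) applies to $X=wT_\bs$, uniformly in $\bs$. Hence $|w|^M\sup_\bs\|T_\bs^M\|<1$ for large $M$, and $|w|\gamma<1$. The theorem follows.

\medskip
For an orbit $s$ of period $q$ and $r\in\Z^\nu$, define $qn\times qn$ matrices acting on functions $\varphi:\Z/q\to\mathbb{C}^n$ by
$$
(\hat U\varphi)(j+1)=zJ(s(j))\varphi(j),\qquad
(\hat V\varphi)(j+1)=zB\Big(\sum_l\Pi_ls(j-r_l)\Big)\sum_l\zeta_l\Pi_l\varphi(j-r_l).
$$
When $\beta<1$, put $\hat T=\hat V(I-\hat U)^{-1}$ and
$$
\gamma(s)=\max\big\{\rho(\hat T):\ r\in\{0,\dots,q-1\}^\nu,\ |z|=|\zeta_1|=\dots=|\zeta_\nu|=1\big\}.\eqno(12)
$$

\head{Theorem 2:} If $\cA$ is a periodic orbit $s$ and $\beta<1$, then $\gamma=\gamma(s)$. For $h=0$, and in particular for network (1), robust synchronization for all delays holds if and only if $\cA$ is a periodic orbit $s$ with all multipliers inside the unit circle and
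$$
\varepsilon\,\gamma(s)\max_i|\lambda_i|<1.
$$

\textsl{Proof:} The only field with offset $r$ is $s^m(t)=s(t+r\cdot m)$. On functions $z^{-t}\zeta^{-m}\varphi(t+r\cdot m)$, the operator $T$ acts as $\hat T$. Eigenvectors of $\hat T$ thus give bounded eigenfunctions of $T$, so $\gamma\ge\gamma(s)$. The Fourier transform turns $T$ on $\ell^2$ into multiplication by $\hat T$. Its spectral radius there is $\max_{z,\zeta}\rho(\hat T)$, and (6) gives $\gamma\le\gamma(s)$.

If $h=0$, then $J=Df$ for every mode. If moreover $\beta<1$, some iterate of $f$ halves the radii of all small balls centred on $\cA$. As $f(\cA)=\cA$, a fixed number of arbitrarily small balls covers $\cA$. So $\cA$ is finite, and the chain assumption makes it one periodic orbit. Theorem 1 now gives the assertion.

\medskip
When (7) fails, Theorem 1 says only that errors can be amplified by a factor that is unbounded as $\tau$ varies. This could be transient growth in networks that are each stable. The next theorem excludes that possibility, apart from the borderline cases.

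\head{Theorem 3:} Assume (S). Suppose that for some $i\ge2$ either $\beta_i>1$, or $\beta_i<1$ and $\varepsilon|\lambda_i|\gamma_i>1$. Then for every $\tau_0$ there are a delay vector with $\tau_{\min}\ge\tau_0$ and a periodic orbit in $\cA$ along which (3) has a multiplier outside the unit circle. For these delays and $\xi=0$, network (2) has a nonsynchronous solution that tends to this synchronous orbit as $k\to-\infty$. In particular, synchronization is not Lyapunov stable.

\textsl{Proof:} Let first $\beta>1$. Lemma 2 gives an orbit of some period $q$ for which $\det(I-\hat U)$ has a zero in $|z|<1$. Take the $\tau_l$ to be multiples of $q$, $r=0$ and $\zeta_l=z^{\tau_l}$. As $\tau_{\min}\to\infty$, the function $\det(I-\hat U-w\hat V)$ tends to $\det(I-\hat U)$ locally uniformly in the open disc. By Hurwitz's theorem it has a zero there, which gives a growing solution $z^{-k}\varphi(k)$ of (3).

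Now let $\beta<1$, and absorb $w$ into $B$, so that $w=1$. Assume that no periodic orbit has a multiplier outside the unit circle for any $\tau$ with $\tau_{\min}\ge\tau_0$. We shall prove $\gamma\le1$. Stability will give polynomial bounds on certain traces, and Lemma 1 will convert these into bounds on norms.

Fix an offset $r$; all fields below have this offset. By compactness, each row has a {\sl code} $\omega^m\in\Sigma_{r\cdot m}$ with $s^m(t)=\chi(\sigma^t\omega^m)$. There is $\ell_0$ such that words placed in accordance with their cyclic classes can be joined across any gap of at least $\ell_0$ positions. By (S), the weight of a step changes by at most $H\theta^R$ if the codes change only at distance at least $R$ from the times it uses.

Fix a code in $\Sigma_0$ of period $q$, with orbit $s_0$. The {\sl reference field} has rows $s_0(t+r\cdot m)$, and $T_0$ denotes its operator. It is invariant under the group
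$$
\cL=\{(t,m):t+r\cdot m\equiv0\bmod q\}.
$$
For $v\in\cL$ put $(S_vu)(a)=u(a+v)$.

\head{Step 1: Closed paths.} Let $v=(\ell,\mu)\in\cL$, with $\mu\ge0$ and $1\le M=[\mu]\le\ell$. Put $R=K_0\ell$, and let $d$ be the least multiple of $q$ with $d\ge20R$. Take $\tau$ from Lemma 3, and put $P=\ell+\tau\cdot\mu$, which is a multiple of $q$. The constant $K_0$ is independent of $v$. It is so large that $\tau_{\min}\ge\tau_0$, $R\ge\ell+q+\ell_0$, and the factors $K^\ell\theta^{d/4}$ and $K^\ell\theta^R$ below are at most 1. Both $\tau_{\max}$ and $P$ are $O(\ell^{\nu+2})$.

Let $s$ be a $P$-periodic orbit. For each two-sided path in time that is invariant under the shift by $P$, take the trace of the weight of one period. Let $Z(s)$ be the sum of these traces over the paths whose period has type $v$.

Write (3) as a first-order system of dimension $n(\tau_{\max}+1)$. Expanding the trace of its monodromy matrix gives the same sum over paths of all types. By our assumption, this trace has modulus at most $n(\tau_{\max}+1)$. By Lemma 3(b), the other types contribute at most $nPK^\ell\theta^{d/4}$. Hence
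$$
|Z(s)|=O(\ell^{\nu+2}),\eqno(13)
$$
uniformly in $v$ and $s$.

\head{Step 2: The reference field.} Put $c(v)=\sum_{k=0}^{q-1}\tr T_0^M((k,0)+v,(k,0))$. A periodic path of type $v$ has $M$ delay steps per period, and $\tau\equiv r\bmod q$. Therefore $Z(s_0)=Pc(v)/(Mq)$. Since $P\ge M$, (13) gives $c(v)=O(\ell^{\nu+2})$. By (5), also $|c(v)|\le qnH_1^M\theta_1^\ell$.

Use the first bound when $\ell$ is at most a large multiple of $M$, and the second otherwise. For $|z|=|\zeta_l|=1$ we find that
$$
\tr\hat T^M=\sum_{v\in\cL,\ [\mu]=M}c(v)z^\ell\zeta^\mu
$$
is bounded by a polynomial in $M$. Since $\limsup_M|\tr\hat T^M|^{1/M}=\rho(\hat T)$, we get $\rho(\hat T)\le1$. So $\rho(T_0)\le1$ on $\ell^2$.

\head{Step 3: Bumps.} A {\sl bump} at the site $c=(t_c,m_c)$ is a difference $\Delta=T_\bs-T_{\bs'}$, where the codes of the two fields differ only in row $m_c$, at positions in $[t_c,t_c+\ell_0]$. The entry $\Delta(a,b)$ vanishes unless the row of $b$ is at level $[m_c]$ and within distance 2 of $m_c$. Moreover, after enlarging $H$ and $\theta$,
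$$
|\Delta(a,b)|\le H\theta^{\|a-c\|+\|b-c\|}.\eqno(14)
$$
To see this, change the factors of $T_\bs(a,b)$ one at a time. The factor at time $t\in[t_b,t_a)$ contributes $O(\theta^{t_a-t_b+|t-t_c|})$, and this exponent is at least $(|t_a-t_c|+|t_b-t_c|)/2$. In particular, bumps are of trace class.

Every field satisfies
$$
T_\bs=T_0+\sum_c\Delta_c,\eqno(15)
$$
with one bump for each site and entrywise absolute convergence. Indeed, replace the reference rows by those of $\bs$, one row at a time. Within a row, pass through codes $\omega^{[t]}$, $t\in\Z$, that agree with the new code at positions below $t$ and with the reference code at positions from $t+\ell_0$ on. Consecutive codes give a bump, and the sums telescope.

\head{Step 4: Traces of products with a bump.} Let $\Delta$ be a bump, $Y$ a product of $M-1$ operators $T_\bs$ with arbitrary fields, and $v=(\ell,\mu)\in\cL$. The trace of $S_vY\Delta$ vanishes unless $\mu\ge0$ and $M=[\mu]\le\ell$. In that case we claim that
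$$
\tr(S_vY\Delta)=O(\ell^{\nu+2}),\eqno(16)
$$
uniformly in $Y$, $\Delta$ and $v$.

Translating by $\cL$, we may put the bump at $(t_c,0)$ with $0\le t_c<q$. On functions supported at one level, $T_\bs$ depends only on the rows at that level. So we can assemble two fields $\bs,\bs'$, differing only at the bump, such that
$$
\tr(S_vY\Delta)=\sum_{a\ {\rm at\ level}\ 0}\tr\big[T_\bs^M-T_{\bs'}^M\big](a+v,a).\eqno(17)
$$
Call $a=(t,m)$ {\sl near} if $[m]=0$, $\|m\|\le2$ and $|t|\le2R$. Each term of (17) comes from at most $(\nu+1)^\ell$ paths of $\ell$ steps. By the H\"older estimate, the sites that are not near contribute at most $K^\ell\theta^R$ in total.

Take $\tau$ and $P$ from Step 1, and consider the rows with $0\le[m]<M$ and $\max_l|m_l|\le\ell+4$. For two distinct such rows, Lemma 3(a) and $P\ge d\Lambda^\nu M$ give
$$
d/2\le|\tau\cdot(m-m')|\le P-d/2.
$$
Thus the windows $\tau\cdot m+[-4R,4R]$ are disjoint modulo $P$, with gaps of at least $\ell_0$. Choose a $P$-periodic code whose symbol at $\tau\cdot m+t$ is $\omega^m_t$ for all these rows and all $|t|\le4R$. Let $s$ be its orbit. Let $s'$ be the orbit obtained by making the change of symbols from $\bs$ to $\bs'$, once in each period.

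Split a periodic path of type $v$ into $M$ {\sl runs}, each a possibly empty string of ordinary steps followed by a delay step. A run starting at time $k$ uses the orbit only at times $k+j+\tau_l-\tau_{l'}$ with $0\le j<\ell$. There are two cases.

If no run starts at $\pi a$ modulo $P$ with $a$ near, then all times used are at distance at least $R$ from the changed symbols. The weights for $s$ and $s'$ then differ by at most $K^\ell\theta^R$.

If a run does start at such a time, lift one period of the path to the lattice, starting at $a$. The lift uses only the rows chosen above, at times $|t|\le3R$. Its later runs start in windows of levels $1,\dots,M-1$, so the first run and the site $a$ are unique. These periodic paths therefore correspond bijectively to the lattice paths in (17) that start at near sites. Corresponding weights differ by at most $K^\ell\theta^R$.

There are at most $P(\nu+1)^\ell$ periodic paths of type $v$. Hence
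$$
|Z(s)-Z(s')-\tr(S_vY\Delta)|\le PK^\ell\theta^R,
$$
and (13) proves (16).

Now let $W$ be any product of operators $T_\bs$, translations $S_v$ with $v\in\cL$, and $k\ge1$ bumps. In $\tr W^j$, permute the factors cyclically so that a bump is last, and move the translations to the left. Expand all other bumps as differences. This gives $2^{kj-1}$ traces as in (16), with $\ell=O(j)$. By Lidskii's theorem, $\sum_jz^j\tr W^j$ has a pole at the reciprocal of each nonzero eigenvalue of $W$. Consequently
$$
\rho(W)\le2^k.\eqno(18)
$$

\head{Step 5: From spectral radii to norms.} Fix $\alpha>1$ and an integer $L\ge1$, and expand $T_\bs^M$ from the right as follows. Leave $L$ factors unchanged. Expand the following factors by (15) until a bump is chosen, and then start again. This writes $T_\bs^M$ as a sum of terms
$$
X=Y_{k+1}\Delta_{c_k}Y_k\cdots\Delta_{c_1}Y_1,\qquad0\le k\le M/L.
$$
Each $Y_i$ has the form $T_0^jT_\bs^L$, except that $Y_{k+1}$ may be $T_\bs^j$ with $j<L$. A term is determined by the sites $c_i$ and by the positions of the bumps among the $M$ factors. The positions can be chosen in at most $\sum_{k\le M/L}\binom Mk\le(3L)^{M/L}$ ways.

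Let $Q$ be multiplication by $\theta^{\|a\|/4}$, which is compact. By (14), a bump at a site $(t,0)$ with $0\le t<q$ can be written $\Delta=Q^2\tilde\Delta Q^2$, with $\|\tilde\Delta\|_2$ uniformly bounded. Let $\cS$ consist of all operators
$$
\alpha^{-j-L-1}\,Q\tilde\Delta Q^2S_vT_0^jT_\bs^LQ,
$$
for all such bumps, all $v\in\cL$, $j\ge0$ and all fields. By Step 2, the part between the two outer factors $Q$, including the scalar, is uniformly bounded. Approximating $Q$ by finite rank operators shows that $\cS$ is a precompact set of compact operators.

In a product of $k$ elements of $\cS$, move the last $Q$ to the front. This preserves the spectral radius and gives an operator covered by (18), times a scalar smaller than 1. By Lemma 1, such products have norm $O(3^k)$.

For $k\ge1$, translate each bump in $X$ to a site $(t,0)$ as above. Up to translations at its ends and a power of $\alpha$, the part $\Delta_{c_k}Y_k\cdots Y_2\Delta_{c_1}$ becomes $Q\,W'\,Q\tilde\Delta Q^2$, where $W'$ is a product of $k-1$ elements of $\cS$. The blocks $Y_1$ and $Y_{k+1}$ are bounded by Step 2. So, for all $k\ge0$,
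$$
|X(a,b)|\le\|X\|_2\le K_L3^k\alpha^M,
$$
where $K_L\ge1$ does not depend on $M$, the field or the term. On the other hand, (14) and the summation that gave (5) yield
$$
|X(a,b)|\le H_1^M\theta_1^{\|a-c_k\|+\|c_k-c_{k-1}\|+\dots+\|c_1-b\|}.
$$
Take the geometric mean of these bounds with exponents $1-\kappa$ and $\kappa$. Summing over $b$, the sites $c_i$ and the positions gives
$$
\|T_\bs^M\|\le K_L\Theta_\kappa(\alpha H_1^\kappa)^M(9L\Theta_\kappa)^{M/L}.
$$
There are finitely many offsets, so $\gamma\le\alpha H_1^\kappa(9L\Theta_\kappa)^{1/L}$. Letting $L\to\infty$, then $\kappa\to0$ and $\alpha\to1$, we obtain $\gamma\le1$. This proves the first assertion.

\medskip
Finally, regard (2) as a map on histories, and take its period map at the unstable orbit. The synchronous histories form an invariant subspace. The derivative induces on the quotient the monodromy of (9), which has an eigenvalue outside the unit circle. So the unstable subspace is not contained in the synchronous one. The local unstable manifold is tangent to the unstable subspace, and thus contains a nonsynchronous history. The solution through it has the stated property, and the theorem is proved.

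\head{Theorem 4:} If (S) holds and $\beta<1$, then $\gamma=\sup_s\gamma(s)$, where $s$ runs over the periodic orbits in $\cA$.

\textsl{Proof:} The fields $s(t+r\cdot m)$ built from a periodic orbit with $s(0)\in\cA_0$ are fields of $\cA$. Hence $\gamma(s)\le\gamma$. Conversely, let $|w|\gamma>1$. The proof of Theorem 3 gives $\tau$ and a periodic orbit $s$ along which (3) has an unbounded solution. If $|w|\gamma(s)<1$, estimate (8) would hold along $s$ and make all solutions bounded. So $|w|\gamma(s)\ge1$. Letting $|w|$ decrease to $1/\gamma$ gives the result.

\head{Remark 1:} Suppose all $\beta_i<1$. The threshold is then
$$
\varepsilon^*=1/\max_{i\ge2}|\lambda_i|\gamma_i.
$$
Each $M$ in (4) gives a lower bound for $\varepsilon^*$, and each periodic orbit gives an upper bound through (12). Under (S), both families of bounds approach $\varepsilon^*$.

\head{Remark 2:} The LMIs of [1], required for all delays, imply (7). Their upper left block gives $\beta<1$, so $\cA$ is a periodic orbit and every field comes from some $\tau$. Sum the quadratic form of the LMI over all sites, with $u=wGVu'$. The terms containing the Lyapunov matrix telescope, leaving $\|wGV\|_2<1$. By (6), $|w|\gamma<1$.

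\head{Remark 3:} The results are local and concern all orbits in $\cA$, not just almost all. The delays are constant and the same for every node. If Definition 1 is replaced by plain asymptotic stability for each $\tau$, we do not decide the cases $\beta_i=1$ and $\varepsilon=\varepsilon^*$, nor necessity without (S).

\bigbreak\noindent{\bf 3. Illustrative examples}
\medskip

First we take the five-node H\'enon network of [1]. There $f(x)=(1+x_2-0.5x_1^2,\,bx_1)$ with $b=0.3$, $g(x)=x$, $A=I$, $h=0$ and $\nu=2$. Its coupling matrix has $\max_i|\lambda_i|=(7+\sqrt5)/2$. The attractor has period 2, and its first coordinates $a_0,a_1=0.7\pm\sqrt{0.53}$ have sum $1.4$ and product $-0.04$. Its multipliers have modulus $0.3$.

The LMI is reported in [1] to hold at $\varepsilon=0.015$. However, $Df$ has an eigenvalue near $-1.61$ at the point with first coordinate $a_0$. The upper left block of the LMI cannot be negative definite there, so that test fails for every $\varepsilon$. Formula (12) does apply.

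Let $E$ interchange the two points of the orbit. On coordinate $l$, the matrix $w\hat V$ acts as $\alpha_lE_l$, where $|\alpha_l|=|w|$ and $E_l\in\{I,E\}$. Define scalars $c,y$ by
$$
cI+yE=I-\alpha_1E_1-bz^2(I-\alpha_2E_2)^{-1}.
$$
Eliminating the second coordinate shows, for $|w|<1$, that $I-\hat U-w\hat V$ is singular exactly when
$$
c^2+0.04z^2-1.4zy-y^2=0.\eqno(19)
$$

Let $|w|\le0.226$. If $E_1=E$, then $c=1-b'u$ with $|u|=1$ and $0.24<b'<0.39$. Also $z^2=u\exp(i\psi)$, where $|\psi|\le\arcsin|w|^2$ for $E_2=E$ and $|\psi|\le\arcsin|w|$ for $E_2=I$. The function $|(1-b'u)^2+0.04u|^2$ is quadratic in ${\rm Re}\,u$, and it decreases on $[-1,1]$ because $4b'^2<2b'-0.04$. Thus
$$
|c^2+0.04z^2|\ge(1-b')^2+0.04-0.04|\psi|.
$$
If $E_1=I$, we use $|c^2+0.04z^2|\ge|c|^2-0.04$. The resulting bounds are
$$
\begin{array}{c|cccc}
(E_1,E_2)&(E,E)&(E,I)&(I,E)&(I,I)\\ \hline
|c^2+0.04z^2|\ \ge&0.5056&0.405&0.169&0.109\\
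1.4|y|+|y|^2\ \le&0.5050&0.368&0.106&0
\end{array}
$$
so (19) has no solution.

On the other hand, take $z=1$, $E_1=E_2=E$ and $\alpha_1=\alpha_2=-|w|$. The left side of (19) is then real, positive at $w=0$ and negative at $|w|=0.227$. Hence $0.226<1/\gamma<0.227$, and
$$
0.0489<\varepsilon^*<0.0492.
$$
Below $\varepsilon^*$ the network synchronizes for every $(\tau_1,\tau_2)$. Above it, Theorem 3 gives delays for which synchronization is unstable.

\medskip
Secondly we consider chaotic nodes. Take the complete graph, so that $\lambda_i=-N$ for $i\ge2$, and let $h=f/N$, $\nu=1$ and $p=1$. Then $J=0$ and $T=V$. The nonzero entries of $T^M$ are products of $M$ matrices $B$ taken at arbitrary points of $\cA$. So $\gamma$ is the joint spectral radius of $\{A\,Dg(x):x\in\cA\}$.

For instance, identify $\R^2$ with $\mathbb{C}$ and let $f(x)=x^2/|x|^2$ near the unit circle. The circle is a chaotic attractor, and binary expansion of the angle gives (S). Take $A=I$ and $g(x)=(x_2^2/2,\,x_1^2/2)$. The matrices
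$$
B(x)=\begin{pmatrix}0&x_2\\x_1&0\end{pmatrix}
$$
have norm at most 1 on the circle, and $B(0,1)B(1,0)$ has eigenvalue 1. Therefore $\gamma=1$ and $\varepsilon^*=1/N$. The chaotic motion is robustly synchronized for all delays exactly when $\varepsilon<1/N$. For each $\varepsilon>1/N$, some delay destabilizes a periodic orbit on the circle, although $B$ is nilpotent at the fixed point.

\bigbreak\noindent{\bf References}
{\small
\begin{itemize}\setlength{\itemsep}{0pt}
\item[{[1]}] W. Sun, C. Li and Z. Fan, ``Synchronization in delayed discrete-time complex networks,'' arXiv:nlin/0508002, 2005.
\item[{[2]}] C. G. Li and G. Chen, ``Synchronization in general complex dynamical networks with coupling delays,'' Physica A {\bf 343}, 263--278, 2004.
\item[{[3]}] H. Gao, J. Lam and G. Chen, ``New criteria for synchronization stability of general complex dynamical networks with coupling delays,'' Phys. Lett. A {\bf 360}, 263--273, 2006.
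\item[{[4]}] D. Reber and B. Webb, ``Intrinsic stability: global stability of dynamical networks and switched systems resilient to any type of time-delays,'' arXiv:1906.04000, 2019.
\item[{[5]}] J. K. Hale, E. F. Infante and F.-S. P. Tsen, ``Stability in linear delay equations,'' J. Math. Anal. Appl. {\bf 105}, 533--555, 1985.
\item[{[6]}] S. Yanchuk, M. Wolfrum, T. Pereira and D. Turaev, ``Absolute stability and absolute hyperbolicity in systems with discrete time-delays,'' J. Differential Equations {\bf 318}, 323--343, 2022.
\item[{[7]}] J. Sieber, M. Wolfrum, M. Lichtner and S. Yanchuk, ``On the stability of periodic orbits in delay equations with large delay,'' Discrete Contin. Dyn. Syst. {\bf 33}, 3109--3134, 2013.
\item[{[8]}] D. M. N. Maia, E. E. N. Macau, T. Pereira and S. Yanchuk, ``Synchronization in networks with strongly delayed couplings,'' arXiv:1711.03422, 2017.
\item[{[9]}] V. Flunkert, S. Yanchuk, T. Dahms and E. Sch\"oll, ``Synchronizing distant nodes: a universal classification of networks,'' Phys. Rev. Lett. {\bf 105}, 254101, 2010.
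\item[{[10]}] A. Englert, S. Heiligenthal, W. Kinzel and I. Kanter, ``Synchronization of chaotic networks with time-delayed couplings: an analytic study,'' Phys. Rev. E {\bf 83}, 046222, 2011.
\item[{[11]}] Y. Chitour, G. Mazanti and M. Sigalotti, ``Stability of non-autonomous difference equations with applications to transport and wave propagation on networks,'' Netw. Heterog. Media {\bf 11}, 563--601, 2016.
\item[{[12]}] M. W. Hirsch and M. Hurley, ``Connected components of attractors and other stable sets,'' Aequationes Math. {\bf 53}, 308--323, 1997.
\item[{[13]}] D. Richeson and J. Wiseman, ``Chain recurrence rates and topological entropy,'' Topology Appl. {\bf 156}, 251--261, 2008.
\item[{[14]}] R. Bowen, \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.
\item[{[15]}] V. S. Shulman and Yu. V. Turovskii, ``Joint spectral radius, operator semigroups, and a problem of W. Wojty\'nski,'' J. Funct. Anal. {\bf 177}, 383--441, 2000.
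\item[{[16]}] I. D. Morris, ``The generalised Berger--Wang formula and the spectral radius of linear cocycles,'' J. Funct. Anal. {\bf 262}, 811--824, 2012.
\item[{[17]}] S. J. Schreiber, ``On growth rates of subadditive functions for semiflows,'' J. Differential Equations {\bf 148}, 334--350, 1998.
\item[{[18]}] L. Backes, ``On the periodic approximation of Lyapunov exponents for semi-invertible cocycles,'' Discrete Contin. Dyn. Syst. {\bf 37}, 6353--6368, 2017.
\item[{[19]}] G. Giacomelli and A. Politi, ``Relationship between delayed and spatially extended dynamical systems,'' Phys. Rev. Lett. {\bf 76}, 2686--2689, 1996.
\end{itemize}}

\end{document}
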